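\documentclass[aps,prx,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Kitchen Sink Anomaly Detection at the Statistical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boosted decision trees trained on about a thousand jet observables give the broadest reported coverage in weakly supervised resonance searches. The evidence comes from six simulated signals, and it is not known what happens for other signals or how much better a search could be. We construct a kitchen sink search for which both questions can be answered. It uses all of the data and has a valid global $p$-value at any sample size. In CWoLa hunting it tolerates mass-correlated features, given only a bound on the curvature of the mass spectrum. Its regret over four feature sets is below $1.093$ for every signal, compared with maxima of $1.10$ and $1.29$ reported for the trees on six signals. For signals selected by $k$ out of $d$ features, it attains the best possible worst-case discovery threshold as $d\to\infty$, including the constant. In an example with LHC Olympics sample sizes, it is within a factor of $1.4$ of any valid test. Greedy tree ensembles miss this limit by an unbounded factor, and on an explicit signal the published attribute bagging setup needs over eight times as many events. All results are analytic. We do not evaluate the search on simulated collider data.
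\end{abstract}

\maketitle

\section{Introduction}

Weakly supervised searches look for new particles by comparing a signal region with a background sample, without committing to a signal model~\cite{cwola,cathode}. Their reach depends on the observables they are given. Building on Ref.~\cite{finke}, Das et al.~\cite{sink} gave an ensemble of boosted decision trees (BDTs) a ``kitchen sink'' of $1034$ features, most of them Energy Flow Polynomials (EFPs)~\cite{efp}. Over six signals, this needed at most $1.10$ times as many events as the best feature set when the background template was perfect, and at most $1.29$ times as many in CWoLa hunting. Giving each BDT a random subset of the features~\cite{ho} did almost as well.

Three difficulties remain. First, six benchmarks cannot establish that a search is model agnostic, or that it is close to optimal. Second, calibrating a trained classifier takes either held-out data or many pseudo-experiments~\cite{hein}, and a recent review lists analytic calibration as an open problem~\cite{lee}. Third, a large feature set is likely to contain observables correlated with the resonant mass. Current remedies estimate conformal weights~\cite{araz} or learn a decorrelation~\cite{chakravarti,benne}. Ref.~\cite{sink} leaves background interpolation with a thousand features to future work.

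In this work we address all three by averaging the evidence from many selections, instead of training one classifier. We bound the sensitivity and the regret of the resulting search for every signal. We then prove a matching limit on all possible searches, and show that the ensembles of Ref.~\cite{sink} cannot reach it.

Several ingredients are established. Scans over regions go back at least to Sleuth~\cite{sleuth}. Our statistic is an e-value, and we use the standard ideas of averaging e-values, constructing them by information projection, and testing two samples by betting~\cite{vovk,safe,shekhar}. Rivera and Walther proved that an average likelihood ratio optimally detects an interval in a Poisson process~\cite{rivera}. Combining several agnostic tests was studied in Ref.~\cite{grosso}. Our converse uses the truncated second moment method~\cite{ingster}. Tan, Klusowski and Balasubramanian showed that greedy regression trees can miss relevant features~\cite{tan}. The contributions here are the sideband construction, the regret bound, the finite-sample converse for an unknown background, and the limits on tree ensembles under weak supervision.

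Section~\ref{sec:methods} defines the search. Sections~\ref{sec:signals} and~\ref{sec:features} introduce the signal models and the selections. Section~\ref{sec:results} contains the results, and Section~\ref{sec:conclusion} concludes. The Appendix gives the arithmetic behind the numerical examples.

\section{Methods}
\label{sec:methods}

\subsection{Weakly supervised anomaly detection}

An event has features $x$ and a label $w$. The label $w=0$ denotes the signal region (SR), and labels $c\geq1$ denote control samples. Events form a Poisson process with integrable intensities
\begin{equation}
\lambda_w(x)=\beta_w(x)+S\rho_w(x),
\end{equation}
where $\int\beta_0=B$ and $\int\rho_0=1$. The background $\beta$ and the signal shape $\rho$ are unknown, and signal may leak into the control samples. We call a background \emph{admissible} if
\begin{equation}
\beta_0(x)\leq H\big(\vec\beta(x)\big)\quad\text{for all }x,
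\label{eq:null}
\end{equation}
where $\vec\beta=(\beta_c)$. The function $H$, specified next, is concave and homogeneous of degree one.

\subsubsection{The idealized anomaly detector}

The idealized anomaly detector (IAD)~\cite{cathode} has one control sample, a perfect template with $\tau$ times the SR statistics. Here $H=\beta_1/\tau$. The same choice describes merged sidebands when the features are independent of the mass.

\subsubsection{CWoLa hunting with correlated features}

Take an SR of width $2\Delta$ in the resonant mass $m$, between two sidebands of width $\Delta$. Ref.~\cite{sink} uses $\Delta=0.2$~TeV. We keep the two sidebands separate.

\begin{lemma}
\label{lem:sb}
Suppose that, for every $x$, the function $\ln\beta(m,x)+\kappa m^2/2$ is convex in $m$ across the three windows. Then Eq.~\eqref{eq:null} holds with
\begin{equation}
H=\gamma\big(\beta_1^{2/3}\beta_2^{1/3}+\beta_1^{1/3}\beta_2^{2/3}\big),
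\qquad\gamma=e^{\kappa\Delta^2}.
\label{eq:H}
\end{equation}
\end{lemma}

\begin{proof}
For $m$ in the lower sideband and $i=1,2$, convexity gives
\[
\beta(m+i\Delta,x)\leq\gamma\,\beta(m,x)^{1-i/3}\beta(m+3\Delta,x)^{i/3}.
\]
Integrate over $m$, apply H\"older's inequality, and add the two cases.
\end{proof}

Already $\kappa=0$ allows any positive sum of exponentials and falling power laws, with slopes that depend on $x$ in any way. No density estimate is needed, so the dimension of $x$ plays no role.

Let $\mathcal A$ be the set of gradients of $H$. For the IAD, $\mathcal A=\{1/\tau\}$. For Eq.~\eqref{eq:H}, it consists of the vectors
\begin{equation}
\vec a(\theta)=\tfrac{\gamma}{3}\big(2\theta+\theta^2,\ \theta^{-2}+2\theta^{-1}\big),\qquad\theta>0,
\end{equation}
where $\theta^3=\beta_2/\beta_1$ at the point of tangency. Concavity and homogeneity imply
\begin{equation}
H(\vec\beta)\leq\vec a\cdot\vec\beta\quad\text{for all }\vec a\in\mathcal A.
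\label{eq:tangent}
\end{equation}

\subsection{Test statistic}

A \emph{bet} consists of a stake $u(x)\geq0$ and a choice $\vec a(x)\in\mathcal A$. Both take finitely many values, and $ua_c<1$. Put $g_0=u$ and $g_c=-ua_c$. The payoff of the bet is a product over all events,
\begin{equation}
E_g=\prod_i\big[1+g_{w_i}(x_i)\big].
\end{equation}
A \emph{region bet} has constant $u$ and $\vec a$ in a region $R$, and $u=0$ outside. Its payoff is $(1+u)^{n_0}\prod_c(1-ua_c)^{n_c}$, where $n_w$ counts the events in $R$.

A \emph{dictionary} is a finite list of bets with positive weights $\pi_j$ that sum to one. We call $C_j=-\ln\pi_j$ the cost of bet $j$. The search computes
\begin{equation}
E=\sum_j\pi_jE_j
\label{eq:E}
\end{equation}
and claims a discovery if $\ln E\geq L\equiv\ln(1/\alpha)$. For $5\sigma$, $\alpha=2.867\times10^{-7}$ and $L=15.065$.

\subsection{Evaluation metrics}

The \emph{power} is the probability of a discovery. For a fixed bet, write $\ell_w=\ln(1+g_w)$. The mean and variance of $\ln E_j$ are
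\begin{equation}
\Lambda_j=\sum_w\int\ell_w\lambda_w,\qquad V_j=\sum_w\int\ell_w^2\lambda_w.
\end{equation}
With $\Phi$ the standard normal distribution function,
\begin{equation}
\Big|P(\ln E_j\geq t)-\Phi\Big(\frac{\Lambda_j-t}{\sqrt{V_j}}\Big)\Big|
\leq\delta_j\equiv\frac{\sum_w\int|\ell_w|^3\lambda_w}{2V_j^{3/2}}.
\label{eq:BE}
\end{equation}
To see this, split the process into $n$ independent, identically distributed parts. Apply the Berry--Esseen inequality, whose constant is below $1/2$~\cite{shevtsova}, and let $n\to\infty$.

We use the metrics of Ref.~\cite{sink}. The initial significance is $\sigma_0=S/\sqrt B$, and $\sigma_{\min}$ is the least $\sigma_0$ that gives a discovery on the Asimov data set~\cite{cowan}. The \emph{regret} is $\sigma_{\min}$ divided by its value for the best feature set. For our search, the Asimov value of $\ln E$ is
\begin{equation}
\mathcal E(S)=\ln\sum_j\pi_je^{\Lambda_j(S)},
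\end{equation}
which is a lower bound on the mean of $\ln E$ by Jensen's inequality.

For BDTs we keep the convention of Ref.~\cite{sink}, which takes the median over trainings of
\begin{equation}
\mathcal S=\sqrt{2b\,h(s/b)},\quad h(v)=(1+v)\ln(1+v)-v.
\end{equation}
Here $s=\epsilon_SS$ and $b=\epsilon_BB$ are evaluated on independent events at the best working point. Since $h(v)\leq v^2/2$,
\begin{equation}
\mathcal S\leq\sigma_0\,\epsilon_S/\sqrt{\epsilon_B}.
\label{eq:sic}
\end{equation}
This convention favors the BDTs. It grants them a second data set, a known background rate and a working point chosen with truth labels.

\section{Signal models}
\label{sec:signals}

Our guarantees hold for arbitrary signals. To prove limits on other searches we use three families, each with $d$ features.

\emph{Box signals.} Fix two disjoint cuts on each feature, an upper and a lower tail. Imposing one cut on each of $k$ features gives $N=2^k\binom dk$ boxes. The class $\mathcal C(b,s)$ contains every admissible background with $B$ expected SR events, together with every signal, such that some box has background yields $b=(b_w)$ and signal yields $s=(s_w)$. We require $b_0\leq H(\vec b)$. The features may be correlated in any way.

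\emph{Tail signals.} In the IAD, let the background be uniform on $[0,1]^d$. The signal is uniform on the region where $x_i\geq1-p$ for all $i\in I$, with $I$ a uniformly random set of $k$ features.

\emph{Correlation signals.} With the same background, the signal differs only in that two features $x_i$ and $x_j$ depend on each other. Each remains uniform. In our example, they always fall in the same one of $1024$ equal bins.

Numerical examples use the IAD sample sizes of Ref.~\cite{sink}: $B=120\,000$, $\tau=2.25$ and $d=1034$.

\section{Feature sets and dictionaries}
\label{sec:features}

\subsection{A reference dictionary}

Our numerical examples all use one dictionary, made of five families of regions with weight $1/5$ each. Four families are the boxes with $k=1,\dots,4$. Each feature has eight possible cuts, namely upper and lower tails of nominal size $0.3$, $0.1$, $0.03$ and $0.01$. The fifth family requires two features to lie in the same one of $G$ quantile bins, with $G=2,4,\dots,2^{12}$.

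The stakes are $u/\tau\in\{\frac1{12},\frac16,\frac13,\frac23\}$, and the weights are uniform within each family. Cut values and bin edges are fixed beforehand, for example from simulation. A four-feature box and a bin-matching region cost
\begin{align}
C_{\rm box}&=\ln\big[5\cdot\tbinom{1034}{4}\cdot8^4\cdot4\big]=35.894,\\
C_{\rm match}&=\ln\big[5\cdot\tbinom{1034}{2}\cdot12\cdot4\big]=18.669.
\end{align}

\subsection{Kitchen sink and random subsets}

Given dictionaries for $K$ feature sets, the \emph{pooled} dictionary gives each of them total weight $1/K$. Ref.~\cite{sink} has $K=4$ distinct sets: Baseline, Subjettiness, EFP and Combined. Its Random configuration draws from the Combined set.

A \emph{sampled} dictionary consists of $M$ bets drawn independently from $\pi$, each with weight $1/M$. This is our counterpart of attribute bagging. For boxes and $n$ events, it takes $O(Mnk)$ operations to evaluate.

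\section{Results}
\label{sec:results}

\subsection{Calibration}

\begin{theorem}
\label{thm:valid}
For $S=0$ and any admissible background, $P(E\geq1/\alpha)\leq\alpha$. This remains true if the dictionary depends on independent data or on the unlabeled features of all events.
\end{theorem}

\begin{proof}
Condition on the unlabeled features and the dictionary. The labels are then independent, with probabilities proportional to $\beta_w(x_i)$. By Eqs.~\eqref{eq:null} and~\eqref{eq:tangent}, each factor of $E_j$ has mean
\[
1+u\,\frac{\beta_0-\vec a\cdot\vec\beta}{\sum_w\beta_w}\leq1.
\]
Thus $E$ is positive with mean at most one, and Markov's inequality applies.
\end{proof}

Hence $\min(1,1/E)$ is a global $p$-value. It accounts for the choice of features, cuts and working point, and for fluctuations of the control samples. From now on the dictionary is independent of the data.

\subsection{Sensitivity to arbitrary signals}

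For a region with expected counts $\mu_w>0$, define
\begin{equation}
D(\mu)=\min_{\nu_0\leq H(\vec\nu)}\sum_w\Big[\mu_w\ln\frac{\mu_w}{\nu_w}-\mu_w+\nu_w\Big].
\label{eq:D}
\end{equation}
Then $\sqrt{2D}$ is the Asimov significance of a dedicated search in that region, with the background profiled. For the IAD it is the Li--Ma significance~\cite{lima}.

\begin{lemma}
\label{lem:dual}
Let $\mu_0>H(\vec\mu)$, and let $\nu$ be the minimizer in Eq.~\eqref{eq:D}. Then $\sum_w\nu_w=\sum_w\mu_w$. The largest $\Lambda$ among region bets on this region is $D(\mu)$, attained at $1+g_w=\mu_w/\nu_w$.
\end{lemma}

\begin{proof}
The objective is strictly convex and diverges as any $\nu_w$ tends to $0$ or $\infty$. Its unconstrained minimum violates the constraint, so $\nu_0=H(\vec\nu)$. The Lagrange conditions give $\mu_0=(1+u)\nu_0$ and $\mu_c=(1-ua_c)\nu_c$, with $u>0$ and $\vec a=\nabla H(\vec\nu)$. This defines a bet. Euler's identity gives $\vec a\cdot\vec\nu=\nu_0$, so the two sums agree and $\Lambda=D$.

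For any other region bet, $\ln v\leq v-1$ gives
\[
\mu_w\ln(1+g_w)\leq\mu_w\ln(\mu_w/\nu_w)-\mu_w+\nu_w+\nu_wg_w.
\]
Sum over $w$ and use $\sum_w\nu_wg_w\leq0$.
\end{proof}

The lemma can be applied cell by cell to any partition, such as the leaves of a tree.

\begin{theorem}
\label{thm:power}
The following hold for any signal and background.

(a) For every bet $j$, the power is at least
\[
P(\ln E_j\geq L+C_j)\geq\Phi\Big(\frac{\Lambda_j-L-C_j}{\sqrt{V_j}}\Big)-\delta_j.
\]

(b) Let $J$ be a set of bets of total weight $W$, each with $\Lambda_j\geq\Lambda$ and $V_j\leq V$. If $z>0$ and
\begin{equation}
\Lambda\geq L+\ln(1/W)+z\sqrt V,
\label{eq:W}
\end{equation}
then the power is at least $z^2/(1+z^2)$.

(c) If Eq.~\eqref{eq:W} holds with $\ln(2/W)$ in place of $\ln(1/W)$, the sampled dictionary has power at least $(1-e^{-MW/8})\,z^2/(1+z^2)$.
\end{theorem}

\begin{proof}
Part (a) follows from $E\geq\pi_jE_j$ and Eq.~\eqref{eq:BE}.

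For (b), concavity of the logarithm gives $\ln E\geq\ln W+Y$, where $Y=\sum_{j\in J}(\pi_j/W)\ln E_j$. The mean of $Y$ is at least $\Lambda$. Its standard deviation is at most $\sqrt V$ by the triangle inequality. Cantelli's inequality gives the claim.

For (c), the Chernoff bound shows that at least $MW/2$ draws lie in $J$, except with probability at most $e^{-MW/8}$. Apply (b) conditionally on the draws.
\end{proof}

The number of features enters only through $W$. If a fixed fraction of the feature combinations selects the signal, neither the guaranteed threshold nor the required number of draws grows with $d$. If only one combination of $k$ features does, the cost is about $k\ln d$. This is a precise counterpart of the empirical finding that redundant features do little harm, while noise features eventually do~\cite{sink,finke}.

\subsection{Regret}

\begin{theorem}
\label{thm:regret}
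For every signal and admissible background, the regret of the pooled dictionary relative to its $K$ components is at most $1+(\ln K)/L$.
\end{theorem}

\begin{proof}
Let $\mathcal E_f$ belong to component $f$. Each $\Lambda_j(S)$ is affine in $S$, so $\mathcal E_f$ is convex. Also $\Lambda_j(0)\leq\sum_w\int g_w\beta_w\leq0$, so $\mathcal E_f(0)\leq0$. It follows that $\mathcal E_f(rS)\geq r\mathcal E_f(S)$ for $r\geq1$.

Suppose that $\mathcal E_f(S)\geq L$, and take $r=1+(\ln K)/L$. The pooled dictionary then satisfies
\[
\mathcal E(rS)\geq\mathcal E_f(rS)-\ln K\geq rL-\ln K=L.\qedhere
\]
\end{proof}

For $K=4$ the bound is below $1.093$, both for the IAD and for CWoLa hunting. Like the values $1.10$ and $1.29$ of Ref.~\cite{sink}, it compares feature sets within one method.

There is also a version for the BDTs themselves, under an assumption about their training. Ref.~\cite{sink} restricts its working points to a $20\%$ error on $\epsilon_B$. This means at least $25$ of the $340\,000$ test events, and hence $b\geq8.8$.

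\begin{proposition}
\label{prop:bdt}
Suppose that a classifier reaches $\mathcal S=5$ with $S$ signal events, at a working point with $b\geq8.8$. Assume that retraining with $1.08\,S$ events does not lower $\epsilon_S$ at that $b$. Then it reaches $\mathcal S>5.31$, a local $p$-value below $\alpha/5$.
\end{proposition}

\begin{proof}
From $h(s/b)\leq12.5/8.8<h(2.12)$ we get $1.08\,s/b<2.3$. Let $\psi=vh'-1.6h$. Then $\psi(0)=\psi'(0)=0$ and $\psi''=(0.4-0.6v)/(1+v)^2$, so $\psi$ first rises and then falls. Since $\psi(2.3)>0$, we have $vh'/h\geq1.6$ on $(0,2.3]$. Therefore $\mathcal S$ grows by at least the factor $1.08^{0.8}>1.063$.
\end{proof}

Under this assumption, reporting the best of the five configurations of Ref.~\cite{sink} with a trials factor of five has regret at most $1.08$ in that paper's own metric. This includes its six benchmarks.

\subsection{The limit on all searches}

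We now consider any test based on the labels and features whose false discovery probability is at most $\alpha$ for every admissible background. We call such a test \emph{valid}.

\begin{theorem}
\label{thm:converse}
Let $\mu=b+s$ and $\nu$ be as in Lemma~\ref{lem:dual}. Define
\[
\chi=\sum_w\frac{(\mu_w-\nu_w)^2}{\nu_w},\qquad p^k=\frac{\nu_0}{B-b_0+\nu_0},
\]
and assume $p\leq1/2$. Let $Y=\sum_wn_w\ln(\mu_w/\nu_w)$, with independent $n_w\sim\mathrm{Poisson}(\mu_w)$. For every valid test and every $y>0$, there is a member of $\mathcal C(b,s)$ on which the power is at most
\begin{equation}
P(Y>L+\ln N-y)+\sqrt{e^{-y}+\alpha e^{p\chi}}.
\label{eq:converse}
\end{equation}
\end{theorem}

\begin{proof}
Let $Q$ be a distribution of independent features under which each cut has probability $p$. Let $P_0$ be the process with intensities $\nu_wQ/p^k$. It is an admissible background.

For a box $R$, define $P_R$ by replacing $\nu_w$ with $\mu_w=b_w+s_w$ inside $R$. Its background part is admissible and has $\nu_0(p^{-k}-1)+b_0=B$ expected SR events. Thus $P_R$ belongs to $\mathcal C(b,s)$.

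Since $\sum\mu_w=\sum\nu_w$, the likelihood ratio of $P_R$ to $P_0$ is
\[
\mathcal L_R=\prod_w(\mu_w/\nu_w)^{n_w(R)}.
\]
Under $P_R$, its logarithm has the law of $Y$. Two distinct boxes are either disjoint or together constrain at least $k+1$ features. For $R\neq R'$, the Poisson generating function therefore gives
\[
\langle\mathcal L_R\mathcal L_{R'}\rangle_0=\exp\big[\chi\,Q(R\cap R')/p^k\big]\leq e^{p\chi}.
\]

Put $t=L+\ln N-y$ and
\[
U=\frac1N\sum_R\mathcal L_R\,\mathbf 1\{\mathcal L_R\leq e^t\}.
\]
The diagonal terms contribute at most $e^t/N$ to $\langle U^2\rangle_0$, so $\langle U^2\rangle_0\leq e^t/N+e^{p\chi}$.

A valid test $\phi\in[0,1]$ has $\langle\phi^2\rangle_0\leq\alpha$. Its power, averaged over $R$, is at most $P(Y>t)+\langle\phi U\rangle_0$. By the Cauchy--Schwarz inequality, the second term is at most $(\alpha\langle U^2\rangle_0)^{1/2}$. Finally, $\alpha e^t/N=e^{-y}$.
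\end{proof}

For comparison, place the bet of Lemma~\ref{lem:dual} on each box with weight $1/N$. By Theorem~\ref{thm:power}(a), the power is at least $P(Y\geq L+\ln N)$ throughout $\mathcal C(b,s)$. The upper and lower bounds thus involve the same random variable. At leading order, the yields need not be known.

\begin{corollary}
\label{cor:sharp}
Fix $k$ and $\alpha$. Let $d\to\infty$ with $b=b^*\ln d$, $s=s^*\ln d$ and $B/(\ln d)^{k+1}\to\infty$, where $\mu^*=b^*+s^*$ satisfies the conditions of Lemma~\ref{lem:dual}. Use uniform weights on the boxes and on a grid of $d^{o(1)}$ pairs $(u,\vec a)$ that becomes dense.

If $D(\mu^*)>k$, the power tends to one uniformly on $\mathcal C(b,s)$. If $D(\mu^*)<k$, every valid test has worst-case power at most $\sqrt\alpha+o(1)$.
\end{corollary}

\begin{proof}
The grid contains a bet on the correct box with $\Lambda=(D(\mu^*)-o(1))\ln d$, $V=O(\ln d)$ and cost $(k+o(1))\ln d$. Theorem~\ref{thm:power}(b) gives the first claim.

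For the second, take $y=\sqrt{\ln d}$ in Eq.~\eqref{eq:converse}. The condition on $B$ gives $p\chi\to0$. The variable $Y$ has mean $D(\mu^*)\ln d$ and variance $O(\ln d)$, so the first term vanishes by Chebyshev's inequality.
\end{proof}

\subsection{Limits of tree ensembles}

A \emph{stepwise learner} starts with the labels and a random seed. It may \emph{open} a feature, which adds that feature's values on all training and validation events to its state. At each step it gives every unopened feature a priority, computed from the state and from that feature's index and values. It opens the feature of highest priority if this exceeds a threshold computed from the state, with ties broken in a fixed order. It opens at most $T$ features and returns a score that depends only on them.

Greedy BDT training has this form: the priority of a feature is the gain of its best split. Early stopping, ensembling and attribute bagging are all included, and $T$ is at most the total number of splits.

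\begin{theorem}
\label{thm:greedy}
Consider a tail signal with
\begin{equation}
\sigma_0^2\leq\sigma_*^2\equiv\frac{p}{1-p}\,\ln\frac{d-k+1}{16k^2T}.
\end{equation}
With probability at least $3/4$, a stepwise learner has $\epsilon_S=\epsilon_B$ at every working point. Hence $\sigma_{\min}\geq\min(5,\sigma_*)$.
\end{theorem}

\begin{proof}
For a set $I'$ of $k-1$ features, the \emph{masked} learner ignores the features in $I'$. Suppose that $i$ is the first member of $I$ opened by the original learner. Removing candidates that have not won changes no decision. Hence the learner masked by $I\setminus\{i\}$ also opens $i$.

Let $P_*$ be the process with $B+S$ expected SR events, the same template size, and all features uniform. Let $q(I',i)$ be the probability under $P_*$ that the learner masked by $I'$ opens $i$. Then $\sum_{i\notin I'}q(I',i)\leq T$. Averaging over $I$ gives
\[
\Big\langle\sum_{i\in I}q(I\setminus\{i\},i)\Big\rangle_I
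\leq T\,\frac{\binom d{k-1}}{\binom dk}=\frac{kT}{d-k+1}.
\]

Now remove the features $I\setminus\{i\}$ from the true data, and put $f=S/(B+S)$. The likelihood ratio to $P_*$ is the product over SR events of $1-f+(f/p)\mathbf 1\{x_i\geq1-p\}$. Its second moment under $P_*$ is
\[
A=\exp\Big[\frac{S^2}{B+S}\,\frac{1-p}{p}\Big]\leq\frac{d-k+1}{16k^2T}.
\]
By the Cauchy--Schwarz inequality, the masked learner opens $i$ with probability at most $\sqrt{Aq(I\setminus\{i\},i)}$.

Sum over $i\in I$, average over $I$, and apply Cauchy--Schwarz again. The original learner opens a member of $I$ with probability at most $k\sqrt{AT/(d-k+1)}\leq1/4$. Otherwise its score depends only on features that have the same distribution for signal and background. Eq.~\eqref{eq:sic} then gives $\mathcal S\leq\sigma_0$.
\end{proof}

For example, fix $k\geq2$ and $\tau$, and take $d=B$, $p=B^{-1/k}$ and $T\leq\sqrt d$. For large $B$ this covers any fixed BDT hyperparameters. Theorem~\ref{thm:greedy} gives $\sigma_{\min}=\Omega(B^{-1/(2k)}\sqrt{\ln B})$.

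For our search, use a fixed stake and all boxes on $k$ features with tail sizes $2^{-i}\geq1/B$. One of them contains the whole signal and at most $2^k$ expected SR background events, at cost $O(\ln B)$. By Theorem~\ref{thm:power}(b), $S=O(\ln B)$ suffices. Therefore
\begin{equation}
\frac{\sigma_{\min}(\text{BDT})}{\sigma_{\min}(\text{this work})}
=\Omega\Big(\frac{B^{(k-1)/(2k)}}{\sqrt{\ln B}}\Big).
\label{eq:gap}
\end{equation}
This ratio diverges, although the search runs in polynomial time.

Attribute bagging has a further limitation, which already applies at $d=1034$. It is known that learning an interaction requires its features to be sampled together~\cite{liu}. The next result quantifies the consequence for a search.

\begin{proposition}
\label{prop:bag}
Consider any correlation signal, and a score that averages several models, none of which uses both $x_i$ and $x_j$. However the models were trained, $\epsilon_S/\sqrt{\epsilon_B}\leq\sqrt2$ at every working point.
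\end{proposition}

\begin{proof}
Fix the values $\xi$ of the other features. The score then has the form $F_1(x_i)+F_2(x_j)$. Draw two independent signal pairs $(x_i,x_j)$ and $(x_i',x_j')$. The exchanged pairs $(x_i,x_j')$ and $(x_i',x_j)$ have the same total score, and each is distributed as background.

If both signal pairs pass a threshold, at least one exchanged pair passes too. Thus $\epsilon_S(\xi)^2\leq2\epsilon_B(\xi)$. Average over $\xi$ and use Jensen's inequality.
\end{proof}

The Random configuration of Ref.~\cite{sink} gives each of $50$ models $10$ of the $978$ EFP features. A given pair occurs together in some model with probability at most
\[
50\cdot\frac{10\cdot9}{978\cdot977}<0.005.
\]
For a correlation signal in two of these inputs, Eq.~\eqref{eq:sic} therefore gives $\sigma_{\min}\geq5/\sqrt2>3.5$.

\subsection{Discoveries at LHC Olympics sample sizes}

Table~\ref{tab:main} evaluates the bounds for the reference dictionary. The box example has $k=4$ and $12$ expected SR background events in the box. Our search discovers every such signal with probability above one half once the box holds $78$ expected signal events. No valid test does so with $56$, so the possible improvement is less than a factor of $1.4$. On the correlation signal, our search improves on the Random configuration by a factor of more than eight.

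\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Signal & Method & Requirement for $5\sigma$\\
\hline
Box & this work & $s_0=78$ suffices\\
Box & any valid test & $s_0=56$ does not\\
\hline
Correlation & this work & $\sigma_0=0.41$ suffices\\
Correlation & Random~\cite{sink} & $\sigma_{\min}>3.5$\\
\hline
\end{tabular}
\caption{Proven bounds for the IAD. The box rows refer to the worst case over $\mathcal C(b,s)$. Entries for this work use one data set and a global $p$-value.}
\label{tab:main}
\end{table}

These guarantees have a computational price. Histogramming all feature pairs for $390\,000$ events takes about $2\times10^{11}$ fills, which is enough for the correlation signal. All quadruples take about $2\times10^{16}$, far more than training the BDTs. A cheaper dictionary combines jet mass windows with one substructure cut per jet, matching the small feature sets found effective in the appendix of Ref.~\cite{sink}. Terms may be dropped from Eq.~\eqref{eq:E} even after looking at the labels, because this can only lower $E$. Any heuristic for finding large terms therefore preserves the calibration, though not necessarily the power.

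\section{Conclusion}
\label{sec:conclusion}

We have constructed a kitchen sink search with guarantees for every signal. It needs no training split or pseudo-experiments, and it interpolates between sidebands in any number of dimensions. Its regret over four feature sets is below $1.093$. For box signals it attains the optimal threshold $D\simeq k\ln d$, which greedy tree ensembles can miss by an unbounded factor.

We have not shown that the new search has a smaller $\sigma_{\min}$ than the BDTs on the six benchmarks of Ref.~\cite{sink}. That requires simulation, and our only direct comparison on those benchmarks, Proposition~\ref{prop:bdt}, is conditional. The separations from the BDTs use idealized signals. The separation from the Combined configuration is asymptotic and gives no bound at $d=1034$. Finally, an analysis using Lemma~\ref{lem:sb} must justify its value of $\kappa$, especially near kinematic thresholds. Evaluating the search on the public benchmarks is the natural next step.

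\appendix
\section{Evaluation of the bounds}

Table~\ref{tab:arith} lists the inputs to Eq.~\eqref{eq:BE}. Each entry follows by substitution into the formulas above.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Box & Correlation & Converse\\
 & $s_0=78$ & $S=140$ & $s_0=56$\\
\hline
$\mu_0$ & 90 & 257.19 & 68\\
$\mu_1$ & 27 & 263.67 & 27\\
$\ell_0$ & $\ln(5/2)$ & $\ln(7/4)$ & $0.8443$\\
$\ell_1$ & $\ln(1/3)$ & $\ln(2/3)$ & $-0.8903$\\
$\Lambda$ & 52.80 & 37.02 & 33.37\\
$\sqrt V$ & 10.40 & 11.13 & 8.36\\
$t$ & 50.96 & 33.73 & 37.42\\
$\Phi[(\Lambda-t)/\sqrt V]$ & 0.570 & 0.616 & 0.314\\
$\delta$ & 0.047 & 0.023 & 0.051\\
\hline
\end{tabular}
\caption{Inputs for Table~\ref{tab:main}.}
\label{tab:arith}
\end{table}

The first two columns use the stakes $u/\tau=2/3$ and $1/3$, with $t=L+C_{\rm box}$ and $t=L+C_{\rm match}$. Theorem~\ref{thm:power}(a) gives powers above $0.52$ and $0.59$. Additional SR signal can only increase $E$, so both bounds persist at larger yields. The yield $S=140$ corresponds to $\sigma_0=0.404$.

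The last column uses $\nu=(29.231,\,65.769)$, $\ln N=27.354$ and $y=5$. Then $\chi=74.27$ and $p=0.1249$, and the square root in Eq.~\eqref{eq:converse} is below $0.100$. The power is therefore at most $0.315+0.052+0.100<0.47$.

\end{document}
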